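\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\ex}{\hat{\mathrm{ex}}}
\newcommand{\td}{\hat{\pi}}

\title{The cover Tur\'an density of $3$-uniform Berge hypergraphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The cover Tur\'an number $\ex_k(n,G)$ is the largest number of vertex pairs that can be covered by an $n$-vertex $k$-uniform hypergraph with no Berge copy of the graph $G$. Using the regularity lemma, Lu and Wang determined the corresponding density for $k=3$ and every $G$. We give a short proof of their theorem. Its main part, the characterization of the graphs of density zero, uses only convexity and the fact that a maximal matching meets every edge. The proof also improves the bound for these graphs from $o(n^2)$ to $O(n^{2-\delta})$, with an explicit $\delta=\delta(G)>0$.
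\end{abstract}

\section{Introduction}

A \emph{$k$-graph} $\cH$ consists of a vertex set and a family of its $k$-element subsets, called hyperedges. Its \emph{shadow} $\partial(\cH)$ is the graph on the same vertices whose edges are the pairs covered by some hyperedge. Throughout, $G$ is a fixed simple graph with at least one edge, and $e(\cdot)$ denotes the number of edges. Following Gerbner and Palmer \cite{GP}, we say that $\cH$ contains a \emph{Berge-$G$} if we can map $V(G)$ injectively into $V(\cH)$ and assign to each edge of $G$ a hyperedge containing its image, using no hyperedge twice. Otherwise $\cH$ is \emph{Berge-$G$-free}.

Most Tur\'an-type results on Berge hypergraphs count hyperedges. Gy\H{o}ri, Katona and Lemons \cite{GKL} treated paths, and Gy\H{o}ri and Lemons \cite{GL} treated cycles. Gr\'osz, Methuku and Tompkins \cite{GMT} proved that an $n$-vertex Berge-$G$-free $k$-graph has $o(n^2)$ hyperedges once $k$ is large enough in terms of $G$, and Gerbner \cite{Gerbner} lowered their bound on the required $k$.

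Lu and Wang \cite{LW} proposed counting shadow edges instead. Their \emph{cover Tur\'an number} $\ex_k(n,G)$ is the largest value of $e(\partial(\cH))$ over all $n$-vertex Berge-$G$-free $k$-graphs $\cH$, and their \emph{cover Tur\'an density} is
\[
\td_k(G)=\limsup_{n\to\infty}\frac{\ex_k(n,G)}{\binom n2}.
\]
In this paper we reprove the four theorems of \cite{LW} that lead to the value of $\td_3(G)$. The first is an upper bound for every uniformity.

\begin{theorem}[\cite{LW}]\label{thm:upper}
Let $k\geq 2$ and $\epsilon>0$. If $n$ is large enough in terms of $k$, $\epsilon$ and $G$, then
\[
\ex_k(n,G)\leq\left(1-\frac1{\chi(G)-1}+\epsilon\right)\binom n2 .
\]
\end{theorem}

When $\chi(G)>k$, split $n$ vertices as evenly as possible into $\chi(G)-1$ classes, and take all $k$-sets whose vertices lie in distinct classes. The shadow is a balanced complete $(\chi(G)-1)$-partite graph, which has no copy of $G$. So Theorem \ref{thm:upper} is sharp in this range.

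\begin{theorem}[\cite{LW}]\label{thm:large}
If $\chi(G)>k\geq 2$, then $\td_k(G)=1-\frac1{\chi(G)-1}$.
\end{theorem}

The main difficulty is to decide when $\td_3(G)$ vanishes.

\begin{theorem}[\cite{LW}]\label{thm:degenerate}
We have $\td_3(G)=0$ exactly when the following two conditions hold.
\begin{enumerate}[(1)]
\item $G$ has no triangle, and $G-v$ is bipartite for some vertex $v$.
\item $V(G)$ splits into an independent set $I$ and a set $J$ such that the edges of $G[J]$ form a matching, which may be empty.
\end{enumerate}
\end{theorem}

Together these results give the density of every graph.

\begin{theorem}[\cite{LW}]\label{thm:density}
For every graph $G$ with at least one edge,
\[
\td_3(G)=
\begin{cases}
1-\frac1{\chi(G)-1} & \text{when $\chi(G)\geq4$,}\\
0 & \text{when (1) and (2) hold,}\\
\frac12 & \text{in all other cases.}
\end{cases}
\]
\end{theorem}

The only earlier proof of Theorem \ref{thm:degenerate} that we know is the one in \cite{LW}. It takes a random tripartition, applies Szemer\'edi's regularity lemma, embeds vertices one by one into a regular pair, and ends with an iterated selection inside a large complete bipartite graph. We replace these steps by two applications of one convexity inequality. This also gives a stronger conclusion: if $G$ has $s$ vertices and satisfies (1) and (2), then
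\begin{equation}\label{eq:power}
\ex_3(n,G)=O(n^{2-\delta}),\qquad\text{where }\delta=\frac1{s^2(s+1)^2}. \tag{$\dagger$}
\end{equation}
For Theorem \ref{thm:upper}, a single averaging step replaces the co-degree cleaning and the greedy embedding of \cite{LW}. The only result we use without proof is the Erd\H{o}s--Stone--Simonovits theorem, and it is not needed for Theorem \ref{thm:degenerate}.

Several ingredients come from earlier work. The lower-bound constructions, the reduction to minimal hypergraphs, and the two configurations into which $G$ is embedded are due to Lu and Wang. Lemma \ref{lem:count} is the classical counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}, whose theorem is used in \cite{LW} at the step corresponding to our Claim \ref{cl:stars}. Kostochka, Mubayi and Verstra\"ete \cite{KMV} color shadow edges by third vertices, as we do. Gishboliner, Shapira and Wigderson \cite{GSW} removed regularity from the related problem of counting pentagons in a graph with many edge-disjoint triangles. In that setting, Gir\~ao, Hurley, Illingworth and Michel \cite[Section 2.2]{GHIM} fix a subgraph and work with the edges that extend it, which is the device in Claim \ref{cl:extend}. Finally, Section \ref{sec:upper} uses the observation that few small sets meet a hyperedge in three vertices, which appears, for example, in \cite{BGKKP,Gerbner}.

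We have not optimized the exponent in \eqref{eq:power}, and we leave the following question.

\begin{question}
Does \eqref{eq:power} hold with $\delta=c/s$ for an absolute constant $c>0$?
\end{question}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

Call a vertex pair \emph{private} if it lies in exactly one hyperedge, and call $\cH$ \emph{minimal} if each of its hyperedges contains a private pair. Deleting a hyperedge with no private pair leaves the shadow unchanged. Hence, to bound $\ex_k(n,G)$ from above, it suffices to consider minimal hypergraphs.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Put $\alpha=1-\frac1{\chi(G)-1}$. The Erd\H{o}s--Stone--Simonovits theorem \cite{ESi,ESt} says that, for all large $m$, every $G$-free graph on $m$ vertices has at most $(\alpha+\epsilon/2)\binom m2$ edges. Fix such an $m\geq3$.

Let $\cH$ be a minimal Berge-$G$-free $k$-graph on $n\geq m$ vertices. By minimality, it has at most $\binom n2$ hyperedges. Choose an $m$-set $S$ of vertices uniformly at random, and call it \emph{bad} if three of its vertices lie in a common hyperedge. Then
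\[
\Pr(S\text{ is bad})\leq\binom n2\binom k3\frac{\binom m3}{\binom n3}=O(1/n).
\]
If $S$ is not bad, no hyperedge contains two edges of $\partial(\cH)[S]$. A copy of $G$ in this graph would then give a Berge-$G$, so the graph is $G$-free. Therefore
\[
\frac{e(\partial(\cH))}{\binom n2}
=\mathbb{E}\left[\frac{e(\partial(\cH)[S])}{\binom m2}\right]
\leq\alpha+\frac\epsilon2+O(1/n),
\]
which is at most $\alpha+\epsilon$ for large $n$.
\end{proof}

\section{Proof of Theorem \ref{thm:degenerate}}

\subsection{Counting Lemma}

Let $V$ be an $n$-element set and let $D\subseteq V\times V$. A \emph{$t$-box} of $D$ is a sequence $(a_1,\dots,a_t;b_1,\dots,b_t)$ of $2t$ distinct elements of $V$ such that $(a_i,b_j)\in D$ for all $i,j$. We regard a graph as a symmetric set of ordered pairs, so its $t$-boxes are its labeled copies of $K_{t,t}$.

\begin{lemma}\label{lem:count}
If $|D|=pn^2$ and $N$ is the number of $t$-boxes of $D$, then
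\[
p^{t^2}\leq\frac N{n^{2t}}+\frac{2t^2}n .
\]
\end{lemma}

\begin{proof}
For $\mathbf a=(a_1,\dots,a_t)\in V^t$, let $d(\mathbf a)$ be the number of $b\in V$ with $(a_i,b)\in D$ for all $i$. Using convexity twice, we get
\[
\sum_{\mathbf a}d(\mathbf a)=\sum_{b}\bigl|\{a:(a,b)\in D\}\bigr|^t\geq n(pn)^t,
\qquad\text{and so}\qquad
\sum_{\mathbf a}d(\mathbf a)^t\geq n^t(p^tn)^t=p^{t^2}n^{2t}.
\]
The last sum counts the $t$-boxes together with some sequences that have a repeated entry. There are at most $\binom{2t}2n^{2t-1}\leq 2t^2n^{2t-1}$ of the latter.
\end{proof}

\subsection{Constructions for Theorem \ref{thm:degenerate}}

We recall two $n$-vertex $3$-graphs from \cite{LW}. For $\cH_1$, fix $\lfloor n/4\rfloor$ disjoint pairs and let $L$ be the set of remaining vertices. The hyperedges are all triples formed by one of these pairs and a vertex of $L$. For $\cH_2$, fix a vertex $z$ and split the other vertices as evenly as possible into $X$ and $Y$. The hyperedges are all triples $\{x,y,z\}$ with $x\in X$ and $y\in Y$. Both shadows have $(\frac12+o(1))\binom n2$ edges.

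\begin{claim}\label{cl:lower}
If $\td_3(G)<\frac12$, then $G$ satisfies (1) and (2).
\end{claim}

\begin{proof}
For large $n$, both $\cH_1$ and $\cH_2$ contain a Berge-$G$, so $G$ is a subgraph of both shadows. In $\partial(\cH_1)$, the set $L$ is independent and its complement induces a matching. This gives (2). Every triangle of $\partial(\cH_1)$ consists of a fixed pair $T$ and a vertex $w\in L$, and each of its two edges at $w$ lies only in the hyperedge $T\cup\{w\}$. Thus $\cH_1$ has no Berge triangle, and $G$ has no triangle. Since $\partial(\cH_2)-z$ is bipartite, the rest of (1) holds as well.
\end{proof}

\subsection{Proof of Theorem \ref{thm:degenerate}}

By Claim \ref{cl:lower}, the two conditions are necessary. We now assume (1) and (2) and prove \eqref{eq:power}. Write $V(G)=\{1,\dots,s\}$. All implied constants depend only on $s$.

Let $\cH$ be a minimal Berge-$G$-free $3$-graph on an $n$-element set $V$. Select one private pair from each hyperedge, and \emph{color} it with the third vertex of that hyperedge. The selected pairs form an edge-colored graph $P$ on $V$. Because they are private,
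\begin{equation}\label{eq:one}
\text{every hyperedge of $\cH$ contains exactly one edge of $P$.}\tag{$*$}
\end{equation}
In particular $e(\partial(\cH))\leq 3e(\cH)=3e(P)$, so it suffices to bound $e(P)$.

\begin{claim}\label{cl:stars}
If a subgraph $Q$ of $P$ has no monochromatic matching of $s$ edges, then $e(Q)=O(n^{2-1/s^2})$.
\end{claim}

\begin{proof}
For each color $z$ that occurs in $Q$, take a maximal matching of that color in $Q$. It has fewer than $2s$ vertices and meets all edges of $Q$ of color $z$. Hence some vertex $c(z)$ lies in at least a $\frac1{2s}$ fraction of these edges. The set
\[
D=\{(z,w): c(z)w\text{ is an edge of $Q$ of color }z\}\subseteq V\times V
\]
therefore satisfies $e(Q)\leq 2s|D|$. If $D$ has no $s$-box, Lemma \ref{lem:count} gives $|D|=O(n^{2-1/s^2})$, as required.

Suppose that $(z_1,\dots,z_s;w_1,\dots,w_s)$ is an $s$-box of $D$, and put $c_i=c(z_i)$. Then $h_{ij}=\{c_i,z_i,w_j\}$ is a hyperedge for all $i,j$, and in particular $c_i\neq w_j$. The $c_i$ are distinct, because the edges $c_iw_1$ have distinct colors. Also $c_i\neq z_j$, because $c_iw_1$ is an edge of $P$ while, by \eqref{eq:one} applied to $h_{j1}$, the pair $z_jw_1$ is not. So the $3s$ vertices $c_i,z_i,w_i$ are distinct, and hence so are the $s^2$ hyperedges $h_{ij}$.

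Take $I$ and $J$ as in (2), and map each $j\in I$ to $w_j$. Each component $K$ of $G[J]$ has at most two vertices. Map it injectively into $\{c_i,z_i\}$, where $i$ is its smallest vertex. Assign $h_{ii}$ to the edge inside $K$, if there is one, and assign $h_{ij}$ to an edge between $K$ and $j\in I$. Since $G$ has no triangle, at most one edge joins $K$ to $j$. As $i\notin I$, no hyperedge is used twice. This is a Berge-$G$, a contradiction.
\end{proof}

An \emph{extension} of an $s$-box $(a_1,\dots,a_s;b_1,\dots,b_s)$ of $P$ is a pair $(x,y)$ such that $(a_1,\dots,a_s,x;b_1,\dots,b_s,y)$ is an $(s+1)$-box of $P$.

\begin{claim}\label{cl:extend}
Every $s$-box of $P$ has $O(n^{2-1/s^2})$ extensions.
\end{claim}

\begin{proof}
Fix an $s$-box $(a_1,\dots,a_s;b_1,\dots,b_s)$, and let $Q\subseteq P$ consist of the edges $xy$ for which $(x,y)$ or $(y,x)$ is an extension. There are at most $2e(Q)$ extensions. By Claim \ref{cl:stars}, it suffices to show that $Q$ has no monochromatic matching of $s$ edges.

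Suppose that $x_1y_1,\dots,x_sy_s$ is such a matching, of color $z$, labeled so that each $(x_i,y_i)$ is an extension. The $4s$ vertices $a_i,b_i,x_i,y_i$ are distinct, and all pairs $a_ib_j$, $a_iy_j$, $x_ib_j$ are edges of $P$. The vertex $z$ differs from each $x_i$ and $y_i$ by the definition of the coloring. It also differs from each $a_i$ and $b_i$, since otherwise $\{x_1,y_1,z\}$ would contain two edges of $P$.

Take $v$ as in (1), and let $U,W$ be a bipartition of $G-v$. Map $v$ to $z$. Map $i\in U$ to $x_i$ if $i$ is adjacent to $v$, and to $a_i$ if not. Map $j\in W$ to $y_j$ if $j$ is adjacent to $v$, and to $b_j$ if not. To each edge $vi$ of $G$, assign the hyperedge $\{x_i,y_i,z\}$. As $G$ has no triangle, every other edge has an end that is not adjacent to $v$. Its image is therefore of the form $a_ib_j$, $a_iy_j$ or $x_ib_j$, and we assign to it the hyperedge containing that pair. The assigned hyperedges contain pairwise different edges of $P$, so they are distinct by \eqref{eq:one}. This is a Berge-$G$, a contradiction.
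\end{proof}

The graph $P$ has at most $n^{2s}$ $s$-boxes, so by Claim \ref{cl:extend} it has $O(n^{2s+2-1/s^2})$ $(s+1)$-boxes. Lemma \ref{lem:count} with $t=s+1$ now gives
\[
\left(\frac{2e(P)}{n^2}\right)^{(s+1)^2}=O(n^{-1/s^2}).
\]
Hence $e(\partial(\cH))\leq3e(P)=O(n^{2-\delta})$. This proves \eqref{eq:power}, and with it Theorem \ref{thm:degenerate}. \qed

\section{Proof of Theorem \ref{thm:density}}

The first two cases are Theorems \ref{thm:large} and \ref{thm:degenerate}. In the remaining case, $\chi(G)\leq3$ and at least one of (1) and (2) fails. Then Theorem \ref{thm:upper} gives $\td_3(G)\leq\frac12$, and Claim \ref{cl:lower} gives $\td_3(G)\geq\frac12$. \qed

\end{document}
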